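# The Bader–Nowak criterion from Farkas' lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bader and Nowak characterized the vanishing of unitary cohomology in a given degree by a sum-of-squares identity over the rational group algebra. We give an elementary, self-contained proof of about a page. The identity is the Farkas certificate for the infeasibility of finitely many rational linear inequalities. If there is no such certificate, a limit of solutions of these inequalities produces a nonzero harmonic cocycle.

## 1. Introduction

For a matrix $x$ over $\mathbb Q\Gamma$, let $x^*$ be obtained by transposing $x$ and inverting the group elements. If $V$ is a unitary representation of $\Gamma$, a $p\times q$ matrix $x$ acts on columns as a bounded operator $V^q\to V^p$, and $x^*$ acts as its adjoint.

**Main Theorem** (Bader–Nowak [BN]). *Let $\Gamma$ act with finite stabilizers on a contractible simplicial complex $X$, with $k_j<\infty$ orbits of $j$-simplices for $j\le N+1$. Let $D_j$ be matrices over $\mathbb Q\Gamma$ with $D_jD_{j-1}=0$, such that the complex*
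$$\cdots\to V^{k_{j-1}}\xrightarrow{D_{j-1}}V^{k_j}\xrightarrow{D_j}V^{k_{j+1}}\to\cdots$$
*computes $H^*(\Gamma,V)$ for every $\mathbb Q\Gamma$-module $V$. Fix $1\le n\le N$ and put $\Delta_n=D_n^*D_n+D_{n-1}D_{n-1}^*$. The following are equivalent.*

1. *For every unitary representation $V$, $H^n(\Gamma,V)=0$ and $H^{n+1}(\Gamma,V)$ is Hausdorff, that is, $D_n$ has closed image.*
2. *$\Delta_n=\epsilon I+\sum_{i=1}^m x_i^*x_i$ for some rational $\epsilon>0$ and $x_1,\dots,x_m\in M_{k_n}(\mathbb Q\Gamma)$.*

We prove the following slightly stronger statement. Section 3 deduces the Main Theorem from it and constructs the matrices.

**Theorem 1.** *Let $\Gamma$ be a countable group. Let $B$ be a matrix over $\mathbb Q\Gamma$ with $k$ rows and $D$ a matrix over $\mathbb Q\Gamma$ with $k$ columns, such that $DB=0$. Put $\Delta=D^*D+BB^*$. The following are equivalent.*

- **(a)** *For every unitary representation $V$, $\operatorname{im}B=\ker D$ in $V^k$, and $\operatorname{im}D$ is closed.*
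- **(b)** *For every unitary representation $V$, $\operatorname{im}B$ is dense in $\ker D$.*
- **(c)** *$\Delta=\epsilon I+\sum_{i=1}^m x_i^*x_i$ for some rational $\epsilon>0$ and $x_1,\dots,x_m\in M_k(\mathbb Q\Gamma)$.*

### Previous proofs

The Main Theorem is a higher-degree analogue of Ozawa's criterion for property (T) [O]. The proof in [BN] follows Cimprič [C] and Schmüdgen [S]. It shows that $M_k(\mathbb Q\Gamma)$ is archimedean, constructs its $C^*$-completion, and applies the Gelfand–Naimark theorem and functional calculus. It then classifies the representations of the matrix algebra. The passage to cohomology uses a Hodge decomposition, the open mapping theorem and spectral theory.

The shortest route I know how to assemble from the literature replaces the $C^*$-completion by four steps:

- Show that $I$ is an order unit in $M_k(\mathbb R\Gamma)$ [KMN, §3].
- Separate by the Hahn–Banach theorem, as in the Positivstellensatz [S, O].
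- Apply the Gelfand–Naimark–Segal (GNS) construction to the matrix algebra, and identify the resulting space with $V^k$ to obtain a cocycle. This is done by López Neumann and Nowak [LN, §§1 and 4].
- Approximate the real certificate by a rational one and absorb the error using the order unit, as in [O].

Bader and Sauer [BS1, §3.2; BS2, §2] use ultrapowers to pass from reduced to ordinary cohomology, and to show that the Hausdorff condition is automatic. Thus condition (b) is not new either.

In degree one, Nitsche [Ni] proved directly that either a real Ozawa certificate or a nonzero harmonic cocycle exists. He uses strong duality for semidefinite programs and a limit of partial cocycles. His argument is the closest in spirit to ours.

### What is new

The contribution is the proof. Its main point is to impose positivity on only *finitely many rational vectors at a time*. The resulting problem is linear rather than semidefinite, and it is defined over $\mathbb Q$. Duality for it is Farkas' lemma, which needs no topology or interior point and gives an exact rational identity. I have not seen the criterion proved in this way.

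| Task | Earlier arguments | Here |
|---|---|---|
| Duality | $C^*$-completion, or order unit and Hahn–Banach, or semidefinite duality | A finite induction and a diagonal subsequence |
| Rational coefficients | A $C^*$-norm built over $\mathbb Q$, or rounding | Automatic |
| Finding $V$ | Represent the matrix algebra, then decompose | Complete the space of rows |
| Passing to cohomology | Hodge decomposition and open mapping theorem in [BN] | One operator identity |
| (b) implies (a) | Ultrapowers | No further argument |

Three ingredients are borrowed, and each is proved below. The inductive proof of Farkas' lemma [F] is classical; compare [Ba]. Completing an invariant positive form is the GNS idea. Commuting $\Delta^{-1}$ past one summand of $\Delta$ is a standard device; compare [BS2, §2.2].

## 2. Proof of Theorem 1

**Lemma** (Farkas). *Let $w,w_1,\dots,w_m$ lie in a $\mathbb Q$-vector space $W$. If $w$ is not a nonnegative rational combination of the $w_i$, then there is a linear map $f:W\to\mathbb Q$ with $f(w)<0$ and $f(w_i)\ge0$ for all $i$.*

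*Proof.* Induct on $m$. If $m=0$, then $w\ne0$ and the claim is clear. For $m>0$, take $f$ that works for $w,w_1,\dots,w_{m-1}$. We are done unless $f(w_m)<0$. In that case put
$$\pi(x)=x-\frac{f(x)}{f(w_m)}\,w_m .$$
Suppose $\pi(w)=\sum_{i<m}\lambda_i\pi(w_i)$ with all $\lambda_i\ge0$. Then $w-\sum_{i<m}\lambda_iw_i=\mu w_m$ for some $\mu\in\mathbb Q$, and applying $f$ gives $\mu>0$. This contradicts the hypothesis. So induction gives a functional $h$ for $\pi(w),\pi(w_1),\dots,\pi(w_{m-1})$. Since $\pi(w_m)=0$, the functional $h\circ\pi$ works. ∎

The theorem is trivial for $k=0$, so let $k\ge1$. Clearly (a) implies (b).

### (b) implies (c)

Let $E=\{a_1,a_2,\dots\}$ be the countable space of rows of length $k$ over $\mathbb Q\Gamma$, and let $e_1,\dots,e_k$ be the standard rows. The group acts on $E$ by left multiplication, and the rows $ge_i$ form a $\mathbb Q$-basis. For $a,b\in E$ we have $a^*b\in M_k(\mathbb Q\Gamma)$ and $(ga)^*(gb)=a^*b$. If $r_1,\dots,r_l$ are the rows of $D$ and of $B^*$, then
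$$I=\sum_i e_i^*e_i,\qquad \Delta=\sum_j r_j^*r_j. \tag{2.1}$$

Let $\mathcal C$ be the set of finite sums of matrices $a^*a$ with $a\in E$. It is closed under multiplication by nonnegative rationals, because $\frac pq\,a^*a=pq\,(a/q)^*(a/q)$. Padding a row $a$ with zero rows gives a square matrix $x$ with $x^*x=a^*a$. So every element of $\mathcal C$ is a sum of squares as in (c).

Assume that (c) fails. We show that (b) fails.

**Step 1: finitely many inequalities.** We cannot have $-I=-\lambda\Delta+c$ with $c\in\mathcal C$ and rational $\lambda\ge0$. Indeed, that would give
$$(\lambda+1)\Delta=I+(c+\Delta),$$
which is (c) with $\epsilon=1/(\lambda+1)$. So for each $m$ the Lemma applies to $w=-I$ and the vectors $-\Delta,a_1^*a_1,\dots,a_m^*a_m$. After rescaling, it gives a linear map $f_m:M_k(\mathbb Q\Gamma)\to\mathbb Q$ with
$$f_m(I)=1,\qquad f_m(\Delta)\le0,\qquad f_m(a_i^*a_i)\ge0\quad(i\le m). \tag{2.2}$$

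**Step 2: a limit.** Define $\Gamma$-invariant symmetric bilinear forms on $E$ by
$$\langle a,b\rangle_m=\tfrac12 f_m(a^*b+b^*a).$$
For each fixed $a$, we have $\langle a,a\rangle_m\ge0$ once $m$ is large. Since $\sum_i\langle e_i,e_i\rangle_m=1$, it follows that $\langle ge_i,ge_i\rangle_m=\langle e_i,e_i\rangle_m\le1$ for large $m$. Hence, for any two basis vectors $s,t$ and all large $m$,
$$0\le\langle s\pm t,s\pm t\rangle_m\le2\pm2\langle s,t\rangle_m,$$
so $|\langle s,t\rangle_m|\le1$.

There are countably many pairs $s,t$, so a diagonal subsequence of the forms converges pointwise. The limit $\langle\cdot,\cdot\rangle$ is a real-valued, invariant, positive semidefinite symmetric form on $E$. By (2.1) and (2.2), its seminorm satisfies
$$\sum_i\|e_i\|^2=1,\qquad \|r_j\|=0\quad\text{for all }j. \tag{2.3}$$

**Step 3: the cocycle.** Divide $E$ by the vectors of length zero and complete. Scalar multiplication extends to $\mathbb R$ by continuity, giving a real Hilbert space. Its complexification $V$ is a unitary representation of $\Gamma$, because the form is invariant.

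Write $[a]\in V$ for the image of $a\in E$, and put
$$v=([e_1],\dots,[e_k])^{T}\in V^k.$$
For every row $a=(\alpha_1,\dots,\alpha_k)$ we have $av=\sum_i\alpha_i[e_i]=[a]$. Therefore (2.3) says that
$$\|v\|=1,\qquad Dv=0,\qquad B^*v=0.$$
So $v$ is a unit vector in $\ker D$ orthogonal to $\operatorname{im}B$, and (b) fails.

### (c) implies (a)

Let $V$ be unitary. By (c), $\langle\Delta v,v\rangle\ge\epsilon\|v\|^2$ on $V^k$, so $\|\Delta v\|\ge\epsilon\|v\|$. Thus $\Delta$ is injective with closed image. The image is also dense, since $\Delta$ is self-adjoint and injective. Hence $\Delta$ has a bounded inverse $G$.

Since $DB=0$, we have $\Delta D^*D=(D^*D)^2=D^*D\Delta$. So $G$ commutes with $D^*D$, and $I=\Delta G$ becomes
$$I=BB^*G+GD^*D. \tag{2.4}$$
If $Dv=0$, then (2.4) gives $v=B(B^*Gv)$. Hence $\ker D=\operatorname{im}B$.

Multiplying (2.4) on the left by $D$ gives $D=DGD^*D$. Hence $\operatorname{im}D=\ker(I-DGD^*)$, which is closed. ∎

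## 3. The Main Theorem

*Proof of the Main Theorem.* The 1-skeleton of $X$ is connected. It is locally finite, since there are finitely many edge orbits and the vertex stabilizers are finite. So $X$ has countably many vertices, and $\Gamma$ is countable. Apply Theorem 1 with $B=D_{n-1}$ and $D=D_n$. Then (a) is condition 1 and (c) is condition 2. ∎

This proof works for every choice of matrices as in the statement. For completeness we also construct the matrices from $X$, since nontrivial stabilizers require a small correction to [BN, Proposition 1].

**The matrices.** For an oriented simplex $\sigma$, let $\Gamma_\sigma$ be the finite stabilizer of the underlying simplex. Let $\chi_\sigma:\Gamma_\sigma\to\{\pm1\}$ record its action on the orientation. Then
$$p_\sigma=\frac1{|\Gamma_\sigma|}\sum_{g\in\Gamma_\sigma}\chi_\sigma(g)\,g$$
is a self-adjoint idempotent. Choose one oriented simplex from each orbit of simplices. The chain module $C_j(X;\mathbb Q)$ is the direct sum of the projective modules $\mathbb Q\Gamma p_\sigma$ over the chosen $j$-simplices. As $X$ is contractible, these modules form a projective resolution of $\mathbb Q$. So the equivariant cochains compute $H^*(\Gamma,V)$.

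For $j\le N+1$, evaluation on the chosen $j$-simplices identifies the equivariant $j$-cochains with $P_jV^{k_j}$, where $P_j=\operatorname{diag}(p_\sigma)$. For $j\le N$, write the boundary of each chosen $(j+1)$-simplex as $\partial\tau=\sum_\sigma F_{\tau\sigma}\sigma$ with $F_{\tau\sigma}\in\mathbb Z\Gamma$, and set
$$D_j=P_{j+1}FP_j.$$
This matrix acts as the coboundary on $P_jV^{k_j}$ and as zero on $(I-P_j)V^{k_j}$. Taking $V=\mathbb Q\Gamma$ shows that $D_jD_{j-1}=0$. For a free action, $P_j=I$, and these are matrices as in the Main Theorem.

**Nontrivial stabilizers.** In [BN] the cochains are identified with all of $V^{k_j}$. In general the projections are needed: for a finite group acting on a point, the equivariant 0-cochains are $V^\Gamma$ rather than $V$.

Theorem 1 covers this case too. Put $P=P_n$, and take $D=D_n$ and the block matrix
$$B=\begin{pmatrix}D_{n-1}& I-P\end{pmatrix}.$$
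Then $DB=0$. The spaces $\ker D$ and $\operatorname{im}B$ are the $n$-cocycles and the $n$-coboundaries, each enlarged by the same orthogonal summand $(I-P)V^{k_n}$. The space $\operatorname{im}D$ consists of the $(n+1)$-coboundaries. So (a) is again condition 1, and Theorem 1 shows that it is equivalent to an identity
$$\Delta_n+(I-P)=\epsilon I+\sum_i x_i^*x_i\qquad\text{in }M_{k_n}(\mathbb Q\Gamma),$$
with rational $\epsilon>0$. Such an identity exists if and only if there is one of the form
$$\Delta_n=\epsilon P+\sum_i y_i^*y_i.$$
To get the second from the first, multiply by $P$ on both sides. Conversely, $P$ and $I-P$ are Hermitian squares, so we may decrease $\epsilon$ to at most $1$ and then add $I-P$ to both sides.

Thus the criterion holds for every action with finite stabilizers, with $I$ read as the identity $P$ of the space of cochains.
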